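\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Ko}{{\mathring{K}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}

\title{Global folds by shifting one eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calanchi, Tomei and Zaccur showed that $F=T-P$ is a global fold when $T$ is an
amenable operator and $P$ is a compatible nonlinear map. We give short,
self-contained proofs of both versions of their result, for self-adjoint
operators and for operators on ordered Banach spaces. A rank one term shifts the
principal eigenvalue of $T$ and turns $F$ into a homeomorphism, which serves as
the change of variables. Preimages are then counted without any spectral theory
for the linearizations of $F$.
\end{abstract}

{\noindent\bf MSC-class:} 47H30, 47J05, 58K05.

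\section{Introduction}

Let $X$ and $Y$ be real Banach spaces. We call $F:X\to Y$ a {\it fold} if, for
some Banach space $Z$, homeomorphisms $X\to Z\times\RR$ and $Y\to Z\times\RR$
transform $F$ into $(z,t)\mapsto(z,-|t|)$. The model is
$u\mapsto-\Delta u-f(u)$, where $f$ is strictly convex and its slopes cross only
the first Dirichlet eigenvalue. This example is due to Ambrosetti and Prodi
(\cite{AP}), and took its present form in the work of Manes and Micheletti
(\cite{MM}), Berger and Podolak (\cite{BP}) and Berger and Church (\cite{BC}).
Calanchi, Tomei and Zaccur (\cite{CTZ}) extended it to two abstract classes of
operators, which we now recall.

A real eigenvalue $\lambda$ of $T:X\subset Y\to Y$ is {\it elementary} if it is
isolated in $\sigma(T)$ and its spectral projection has rank one. We write this
projection as $u\mapsto\ell(u)\phi$, with $\ell\in Y^*$ and $\|\phi\|_Y=1$. Thus
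\[ \ell(\phi)=1,\qquad T\phi=\lambda\phi,\qquad \ell(Tu)=\lambda\,\ell(u), \]
and $T-\lambda:X\cap\ker\ell\to\ker\ell$ is invertible.

\medskip
Take $H=L^2(M,d\mu)$, with $\mu$ a $\sigma$-finite measure. Inequalities between
functions, strict or not, are meant almost everywhere. A self-adjoint operator
$T:D\subset H\to H$, whose domain $D$ carries the graph norm, is
{\it $m$-amenable} if

\smallskip
\noindent(m-a) $\lambda=\min\sigma(T)$ is an elementary eigenvalue,

\noindent(m-b) $e^{-tT}g>0$ whenever $t>0$, $g\ge0$ and $g\ne0$.

\smallskip\noindent
The corresponding {\it $m$-compatible} maps, described in Section \ref{sec:m},
are either convex Nemitskii maps or $C^1$ maps, possibly nonlocal, with monotone
Jacobians.

\begin{theo}[\cite{CTZ}]\label{theo:m}
If $T:D\to H$ is $m$-amenable and $P:H\to H$ is $m$-compatible with $T$, then
$F=T-P:D\to H$ is a fold.
\end{theo}

Now let $K\subset X$ be a closed convex cone with $K\cap(-K)=\{0\}$ and nonempty
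interior $\Ko$. A bounded operator $T:X\to X$ is {\it $M$-amenable} if

\smallskip
\noindent(M-a) its spectral radius $\lambda=r(T)$ is an elementary eigenvalue,

\noindent(M-b) $(T+p)(K\setminus\{0\})\subset\Ko$ for some $p\ge0$.

\smallskip\noindent
The {\it $M$-compatible} maps are described in Section \ref{sec:M}.

\begin{theo}[\cite{CTZ}]\label{theo:M}
For each $M$-amenable $T$ there is $\delta_T>0$ with the following property. If
$P:X\to X$ is $M$-compatible with $T$ and $\|DP(u)-\lambda\|<\delta_T$ for all
$u\in X$, then $F=T-P:X\to X$ is a fold.
\end{theo}

The proofs in \cite{CTZ} follow a scheme of Sirakov, Tomei and Zaccur
(\cite{STZ}): reduce $F$ to a family of real functions of one variable, control
them at infinity, and exclude three preimages. The reduction is a global
Lyapunov-Schmidt decomposition, which inverts a family of projected maps with
estimates uniform in the parameter (\cite{BP}, \cite{TZ}). Preimages are counted
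by showing that linearizations of $F$ are again amenable. For Theorem
\ref{theo:m} this takes the Weyl inequalities, a perturbation theorem of Faris
and the nondegeneracy theorem for ground states. For Theorem \ref{theo:M} it takes
Zhang's extension of the Krein-Rutman theorem, eigenvalue perturbation theory and
positive dual eigenvectors. The later treatment by Calanchi and Tomei
(\cite{CT}), which covers further situations not considered here, also rests on
ground state and Krein-Rutman theory.

We keep the scheme and do without these tools. The coordinates come from a
single contraction, because $u\mapsto F(u)+\kappa\,\ell(u)\phi$ is a
homeomorphism for a suitable $\kappa$. For Theorem \ref{theo:m}, preimages are
counted by using twice one remark on quadratic forms, Lemma \ref{lem:kernel}(a).
For Theorem \ref{theo:M}, the contraction estimate itself orders the preimages.
The passage to the normal form, which \cite{CTZ} quotes from \cite{STZ}, is done
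by a formula. We assume only Banach's contraction theorem and basic spectral
calculus for the fixed operator $T$.

The ingredients have classical sources. Making a Fredholm operator invertible by
a finite rank term is Schmidt's device from local bifurcation theory (see
\cite{VT}). We use it globally, together with the contraction argument for
Dolph-Hammerstein homeomorphisms (see \cite[Section 2.1]{CTZ1}). Ordering the
solutions and then comparing difference quotients goes back to \cite{AP} and
Berestycki (\cite{B}). Passing from an eigenfunction to its absolute value
(\cite[Section XIII.12]{RS}), and sliding a vector to the boundary of a cone
(\cite{Kr}), are familiar from Perron-Frobenius theory.

Sections \ref{sec:strategy} and \ref{sec:heights} establish a criterion for
folds. It is applied to Theorem \ref{theo:m} in Section \ref{sec:m} and to
Theorem \ref{theo:M} in Section \ref{sec:M}.

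\section{The strategy}\label{sec:strategy}

Both theorems follow from three conditions: a shift, a decay estimate and a
count.

\begin{theo}\label{theo:fold}
Let $X\subset Y$ be real Banach spaces with continuous inclusion, and let
$\phi\in X$, $\ell\in Y^*$ satisfy $\ell(\phi)=1$. A map $F:X\to Y$ with the
following properties is a fold.
\begin{itemize}
\item[\rm(SH)] $F(u)+\kappa\,\ell(u)\phi=Lu-N(u)$, where $\kappa>0$, $L:X\to Y$
is a linear isomorphism and $N\circ L^{-1}:Y\to Y$ has Lipschitz constant less
than $1$.
\item[\rm(DE)] There is $\epsilon>0$ such that, for every $\eta>0$, the function
$\ell(F(u))+\epsilon|\ell(u)|-\eta\|u\|_Y$ is bounded above on $X$.
\item[\rm(NT)] Every point of $Y$ has at most two preimages.
\end{itemize}
\end{theo}

We start with maps which preserve vertical lines. The next statement is
contained in \cite{STZ}.

\begin{lemma}\label{lem:normal}
Let $Z$ be a Banach space and $h:Z\times\RR\to\RR$ be continuous. Suppose that
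$h(z,t)\to-\infty$ as $|t|\to\infty$, uniformly for $z$ in bounded sets, and that
no function $h(z,\cdot)$ takes a value three times. Then
$(z,t)\mapsto(z,h(z,t))$ is a fold.
\end{lemma}

\begin{proof}
Fix $z$. If $t_1<t_2<t_3$, then $h(z,t_2)>\min\{h(z,t_1),h(z,t_3)\}$: otherwise
the value $h(z,t_2)$ would also be taken in $(-\infty,t_1]$ and in
$[t_3,\infty)$. Let $\tau$ be a point where $h(z,\cdot)$ attains its maximum
$m(z)$. Choosing $t_3=\tau$, and then $t_1=\tau$, we see that $h(z,\cdot)$
increases strictly up to $\tau$ and decreases strictly afterwards. Therefore
\[ \psi(z,t):=\max_{s\ge0}h(z,t-s)-\max_{s\ge0}h(z,t+s)=
\begin{cases} h(z,t)-m(z), & t\le\tau,\\ m(z)-h(z,t), & t\ge\tau.\end{cases} \]
So $\psi(z,\cdot)$ is an increasing bijection of $\RR$, and $h-m=-|\psi|$.

The functions $m$ and $\psi$ are continuous, since locally in $(z,t)$ all the
maxima may be taken over a fixed compact interval. The continuous bijection
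$\zeta(z,t)=(z,\psi(z,t))$ is open, because it sends an open box
$U\times(\alpha,\beta)$ to
$\{(z,s): z\in U,\ \psi(z,\alpha)<s<\psi(z,\beta)\}$. The required homeomorphisms
are $\zeta$ in the domain and $(z,s)\mapsto(z,s-m(z))$ in the target.
\end{proof}

Up to the constant $m(z)$, the function $\psi(z,\cdot)$ is Pitman's transform of
$h(z,\cdot)$: twice the running maximum minus the function (\cite{Pi}).

\section{Hypotheses (SH) and (DE): coordinates, heights}\label{sec:heights}

\begin{proof}[Proof of Theorem \ref{theo:fold}]
By (SH) and the contraction theorem,
\[ G=L-N=(I-N\circ L^{-1})\circ L:X\to Y \]
is a homeomorphism with Lipschitz inverse. Set $Z=\ker\ell\subset Y$ and use
$(z,t)\in Z\times\RR$ as coordinates of the point $u=G^{-1}(z+t\phi)$. Then
\[ F(u)=z+h(z,t)\,\phi,\qquad h(z,t)=t-\kappa\,\ell(u). \]
The {\it height} $h=\ell(F(u))$ is continuous and, by (NT), takes no value three
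times for fixed $z$. To apply Lemma \ref{lem:normal} we only need its behavior at
infinity.

We have $\|u\|_Y\le C_0(1+\|z\|+|t|)$ for some $C_0>0$. Decrease $\epsilon$ so
that $\theta=\epsilon/\kappa<1$, and note that
$\epsilon|\ell(u)|=\theta|t-h|\ge\theta|t|-\theta|h|$. Now (DE) with
$\eta=\theta/(2C_0)$ gives
\[ h-\theta|h|\ \le\ -\frac{\theta}{2}\,|t|+C(1+\|z\|). \]
Since $s\mapsto s-\theta|s|$ is an increasing bijection of $\RR$, we get
$h\to-\infty$ as $|t|\to\infty$, uniformly for bounded $z$.
\end{proof}

For $F=T-P$ we have $\ell(F(u))=\lambda\ell(u)-\ell(P(u))$. Hence (DE) holds,
with $\epsilon=\min|\lambda_\pm-\lambda|$ and even with $\eta=0$, under the
following hypothesis of \cite{CTZ}.
\begin{itemize}
\item[(PR)] There are $\lambda_-<\lambda<\lambda_+$ and $c_\pm\in\RR$ such that
$\ell(P(u))\ge\lambda_\pm\,\ell(u)+c_\pm$ for both signs and all $u\in X$.
\end{itemize}
In (PR), the sign of $\phi$ is chosen so that $\phi>0$ or $\phi\in\Ko$. Lemmas
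\ref{lem:kernel} and \ref{lem:phi} show that this is possible.

\section{$m$-compatible maps}\label{sec:m}

Here $T$ is $m$-amenable, $X=D$, $Y=H$, $\ell=\langle\phi,\cdot\rangle$ and
$\|\cdot\|$ is the norm of $H$. The numbers $a,b\in\RR$ are required to satisfy
\[ a<\lambda<b<\inf\big(\sigma(T)\setminus\{\lambda\}\big). \]
A map $P:H\to H$ is {\it $m$-compatible} with $T$ in either of two cases. In the
{\it Nemitskii} case, $P(u)=f(u)$ for a strictly convex $f:\RR\to\RR$ whose
difference quotients have infimum $a$ and supremum $b$. In the {\it standard}
case, $P$ is $C^1$ and satisfies (PR) and the conditions below. An operator is
{\it positivity preserving} if it maps the set $\{g\ge0,\ g\ne0\}$ into itself.
\begin{itemize}
\item[(m-AC)] For $u\in D$, $DP(u)$ is symmetric with spectrum in $[a,b]$.
\item[(m-Pos)] For some $c$ and all $u\in D$, $DP(u)+c$ is positivity preserving.
\item[(m-NT)] For $u<v$ in $D$, the operator $DP(v)-DP(u)$ is positivity
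preserving, or its quadratic form is strictly positive on $D\setminus\{0\}$.
\end{itemize}
The last condition includes both alternatives (m-NT) and (m-NT2) of \cite{CTZ}.

For $u,v\in D$, write
\begin{equation}\label{eq:secant}
P(v)-P(u)=A(u,v)(v-u).
\end{equation}
In the Nemitskii case, $A(u,v)$ is multiplication by $(f(v)-f(u))/(v-u)$, read as
$a$ where $u=v$. In the standard case,
\begin{equation}\label{eq:average}
A(u,v)=\int_0^1DP\big((1-s)u+sv\big)\,ds.
\end{equation}
In both cases $A=A(u,v)$ is {\it admissible}: it is bounded and symmetric with
spectrum in $[a,b]$, and $A+c$ maps nonnegative functions to nonnegative
functions for all large $c$. Moreover, for $u,v,w\in D$,
\begin{equation}\label{eq:convex}
u<v<w,\quad y=v-u\quad\Longrightarrow\quad
\langle y,A(u,v)y\rangle<\langle y,A(v,w)y\rangle .
\end{equation}
For Nemitskii maps this is the strict convexity of $f$. For standard maps, apply
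(m-NT) to $(1-s)u+sv<(1-s)v+sw$ and integrate. Either alternative in (m-NT) gives
the strict inequality, because $y>0$.

\begin{lemma}\label{lem:kernel}
Let $A$ be admissible and $S=T-A$. Suppose that $Sx=0$, with $0\ne x\in D$.
\begin{itemize}
\item[\rm(a)] Every $y\in D$ with $\langle y,Sy\rangle\le0$ is a multiple of $x$.
\item[\rm(b)] Either $x>0$ or $x<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $b<\inf(\sigma(T)\setminus\{\lambda\})$, we have
$\langle q,Sq\rangle>0$ for every nonzero $q\in D$ with $\ell(q)=0$. In
particular $\ell(x)\ne0$, so some $q=y-sx$ has $\ell(q)=0$. As $S$ is symmetric
and $Sx=0$, we get $\langle q,Sq\rangle=\langle y,Sy\rangle\le0$. Hence $q=0$.

(b) Take $c>-\lambda$ so large that $B=A+c$ preserves nonnegativity. By (m-b),
\[ R=(T+c)^{-1}=\int_0^\infty e^{-ct}e^{-tT}\,dt \]
sends nonzero nonnegative functions to strictly positive ones. Set
$y=RB|x|\in D$. From $x=RBx$ we get $y\ge|x|$. Thus $B|x|\ne0$, and $y>0$. Also
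\[ Sy=(T+c)y-By=B(|x|-y)\le0 . \]
By (a), the strictly positive function $y$ is a multiple of $x$.
\end{proof}

The case $A=\lambda I$ shows that we may take $\phi>0$.

\subsection{Proof of Theorem \ref{theo:m}}

We check the three hypotheses of Theorem \ref{theo:fold}.

\medskip\noindent(SH)
Fix $\nu$ with $b<\nu<\inf(\sigma(T)\setminus\{\lambda\})$ and put
\[ \kappa=\nu-\lambda,\qquad \gamma=\frac{a+b}2,\qquad
Lu=(T-\gamma)u+\kappa\,\ell(u)\phi,\qquad N=P-\gamma I. \]
The rank one term moves the eigenvalue $\lambda$ of $T$ to $\nu$ and vanishes on
$\phi^\perp$. So $L$ is self-adjoint with $L\ge\nu-\gamma>0$. It is therefore an
isomorphism $D\to H$, and $\|L^{-1}g\|\le\|g\|/(\nu-\gamma)$. By
\eqref{eq:secant}, $\|N(v)-N(u)\|\le(b-\gamma)\|v-u\|$. Hence $N\circ L^{-1}$ has
Lipschitz constant at most $(b-\gamma)/(\nu-\gamma)<1$.

\medskip\noindent(DE)
In the standard case (PR) is assumed. In the Nemitskii case, take $\epsilon>0$
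with $a<\lambda-\epsilon$ and $\lambda+\epsilon<b$. The convex function $f$ has a
supporting line of slope less than $\lambda-\epsilon$ and another of slope
greater than $\lambda+\epsilon$, so $g(s)=\lambda s+\epsilon|s|-f(s)$ is bounded
above. As $P:H\to H$ is Lipschitz, there is $C>0$ with both $g\le C$ and
$\|g(u)\|\le C(1+\|u\|)$. Since $\phi>0$, for any $E\subset M$ of finite measure,
\[ \ell(F(u))+\epsilon|\ell(u)|\ \le\ \int_M\phi\,g(u)\,d\mu\ \le\
C\int_E\phi\,d\mu+C\,\|\phi\,1_{M\setminus E}\|\,(1+\|u\|). \]
Given $\eta>0$, choose $E$ so that $C\|\phi\,1_{M\setminus E}\|\le\eta$.

\medskip\noindent(NT)
If $F(u)=F(v)$ and $u\ne v$, then $(T-A(u,v))(v-u)=0$, so $u<v$ or $v<u$ by Lemma
\ref{lem:kernel}(b). Three preimages of a point could thus be labeled $u<v<w$.
Set $y=v-u$, $x=w-v$ and $S=T-A(v,w)$. Then $Sx=0$ and, by \eqref{eq:convex},
\[ \langle y,Sy\rangle=\langle y,A(u,v)y\rangle-\langle y,A(v,w)y\rangle<0 . \]
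By Lemma \ref{lem:kernel}(a), $y$ is a multiple of $x$. Hence $Sy=0$, a
contradiction. \qed

\subsection{A remark on nonintegrable ground states}

In \cite{CTZ}, Nemitskii maps are also handled through (PR). This works when
$\phi\in L^1$, as one sees by taking $E=M$ above. But amenability does not imply
integrability: any unit vector $\phi>0$ is the ground state of the $m$-amenable
operator $-\langle\phi,\cdot\rangle\phi$.

Suppose $\phi\notin L^1$. Then $\mu(M)=\infty$, which forces $f(0)=0$. If (PR)
held, it would extend to $H$ by density. Testing it on $s1_E$, with
$\int_E\phi\,d\mu\to\infty$, would give $f(s)\ge\lambda_\pm s$ for all $s$, which
is impossible if $f$ is differentiable at $0$. The term $\eta\|u\|$ in (DE) is
there to cover this part of Theorem \ref{theo:m}.

\section{$M$-compatible maps}\label{sec:M}

Now $T$ is $M$-amenable and $Y=X$. A $C^1$ map $P:X\to X$ is
{\it $M$-compatible} with $T$ if it satisfies (PR) and the next two conditions.
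\begin{itemize}
\item[(M-Pos)] For some $p'>0$ and all $u\in X$, $(p'-DP(u))K\subset K$.
\item[(M-NT)] If $v-u\in\Ko$, then $(DP(v)-DP(u))(K\setminus\{0\})\subset\Ko$.
\end{itemize}
In \cite{CTZ} there are two more assumptions, which we do not need: a Lipschitz
bound (M-AC), and that the dual cone generates $X^*$. We will use that
$K+\Ko\subset\Ko$. The following fact about $T$ is classical (\cite{KR}), and we
include the usual proof.

\begin{lemma}\label{lem:phi}
The sign of $\phi$ may be chosen so that $\phi\in\Ko$.
\end{lemma}

\begin{proof}
Since $r(T+p)\le\lambda+p$, for $s>\lambda$ we have
$(s-T)^{-1}=\sum_{n\ge0}(s+p)^{-n-1}(T+p)^n$, an operator which preserves $K$. As
$T-\lambda$ is invertible on $\ker\ell$, for $u\in K$ we get
\[ \ell(u)\phi=\lim_{s\downarrow\lambda}\,(s-\lambda)(s-T)^{-1}u\in K . \]
The hyperplane $\ker\ell$ does not contain $\Ko$, so we may take $\phi\in K$.
Then $(1+\lambda+p)\phi=\phi+(T+p)\phi\in\Ko$.
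\end{proof}

\subsection{Proof of Theorem \ref{theo:M}}

Let $Lu=(T-\lambda)u+\ell(u)\phi$ and $N=P-\lambda I$. The operator $L$ fixes
$\phi$ and equals $T-\lambda$ on $\ker\ell$, so it is an isomorphism. Choose
$\rho>0$ so that $\Ko$ contains the closed ball of radius $\rho$ around $\phi$,
and set
\[ \delta_T=\frac{\rho}{(1+\rho)\,\|L^{-1}\|}\ . \]
By hypothesis $N$ is $\delta_T$-Lipschitz, so (SH) holds with $\kappa=1$. Since
(PR) gives (DE), only (NT) remains.

Suppose that $F(u)=F(v)$ and $y=v-u\ne0$. Then
$y-\ell(y)\phi=L^{-1}(N(v)-N(u))$, and the norm $d$ of this vector satisfies
\[ d\le\frac{\rho}{1+\rho}\,\|y\|\le\frac{\rho}{1+\rho}\,\big(d+|\ell(y)|\big),
\qquad\hbox{so that}\qquad d\le\rho\,|\ell(y)| . \]
Hence $\ell(y)\ne0$ and $y/\ell(y)\in\Ko$.

Three preimages of a point, labeled so that $\ell(u)<\ell(v)<\ell(w)$, would thus
give $y=v-u\in\Ko$ and $x=w-v\in\Ko$. Define $A$ by \eqref{eq:average}. By (M-NT),
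\[ e=\big(A(v,w)-A(u,v)\big)y=\int_0^1\big(DP(v+sx)-DP(u+sy)\big)y\,ds \]
is the average of a continuous path in the open convex set $\Ko$, so $e\in\Ko$.
Put $q=p+p'>0$ and $B=T-A(v,w)+q$. Then $BK\subset K$ by (M-b) and (M-Pos), while
\eqref{eq:secant} gives $Bx=qx$ and $By=qy-e$. Since $K$ is closed and
$-x\notin K$, there is a largest $t\ge0$ with $y-tx\in K$. But
\[ q\,(y-tx)=B(y-tx)+e\in\Ko , \]
so $t$ can be increased, a contradiction. \qed

\end{document}
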